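# Delineation without long strands

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class is *delineated* if monadic dependence and bounded twin-width coincide on the hereditary closures of its subclasses. Bonnet, Chakraborty, Kim, Köhler, Lopes and Thomassé proved this for rooted directed path graphs. We give a general criterion: a class of binary structures is delineated as soon as it excludes a *strand system*, that is, many long disjoint paths up to flips between their layers. If delineation is required to survive the addition of a linear order on a subset, strand systems are the only obstruction.

We then prove delineation for chordal graphs that exclude two explicit configurations. This covers rooted directed path graphs and $H$-graphs for forests $H$, and it determines exactly which families of oriented host trees yield delineated classes of directed path graphs. On all these classes, twin-width has a fixed-parameter approximation that needs no intersection model.

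## 1 Introduction

Two disjoint subsets of a binary structure are *homogeneous* if each binary relation is constant between them, in each direction. A *$d$-sequence* starts from the partition into singletons and merges two parts at a time until one remains, so that every part is always homogeneous to all but $d$ other parts. The *twin-width* $\operatorname{tww}(\mathbf A)$ is the least $d$ for which $\mathbf A$ has a $d$-sequence [4].

A class is *monadically dependent*, or just *dependent*, if no first-order transduction produces all graphs from it. Classes of bounded twin-width are dependent [4]. Subcubic graphs show that the converse fails. Following Bonnet et al. [2], a class is *delineated* if the converse holds for the hereditary closure of each of its subclasses.

The main theorem of [2] says that interval graphs, and more generally rooted directed path graphs, are delineated. Delineation is also known for ordered structures [3], tournaments [13], circle graphs [14], $H$-graphs for a forest $H$ [5], and circular-arc graphs and non-degenerate axis-parallel unit segment graphs [12]. Each proof builds a vertex order suited to the class at hand. The original motivation was first-order model checking, which is now known to be tractable on all dependent classes [10]. The structural question remains: when does dependence force bounded twin-width?

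**Strands.** Let $\operatorname{atp}(x,y)$ be the set of atomic formulas, including equality, satisfied by $(x,y)$. A *strand system* of *length* $s$ and *width* $m\ge2$ is a family of distinct elements $x^a_i$, with $a\in[s]$ and $i\in[m]$, such that:

- $\operatorname{atp}(x^a_i,x^b_j)$ takes the same value $\tau_{ab}$ for all $i\ne j$;
- for $a\neq b$, we have $\operatorname{atp}(x^a_i,x^b_i)=\tau_{ab}$ if and only if $|a-b|\ge2$.

Fixing $a$ gives a *layer*, and fixing $i$ gives a *strand*. In graphs, these are the flipped disjoint paths of Mählmann [15]. A class has *bounded strands* if, for some $t$, no member contains a strand system of length and width $t$.

**Theorem 1.** *Every class of binary structures with bounded strands is delineated.*

Ordered structures and tournaments have no strand system at all, since $\tau_{11}$ must be symmetric. So Theorem 1 contains their delineation.

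The known failures of delineation come from encoded subcubic graphs [2] and from half-graphs joined by long paths [12]. Theorem 1 shows that long strands occur in every failure. It has the following converse. Let $\mathcal C^<$ consist of all expansions of members of $\mathcal C$ by a linear order on a subset of the domain.

**Theorem 2.** *For a hereditary class $\mathcal C$, the class $\mathcal C^<$ is delineated if and only if every dependent hereditary subclass of $\mathcal C$ has bounded strands.*

**Chordal graphs.** Interval graphs contain long strands, namely disjoint paths. In chordal graphs such strands are harmless unless they are attached in one of two ways.

- A *$t$-bridge* is a strand system of width $t$ and length at least $t$ whose first and last layers are cliques.
- A *$t$-fan* consists of a clique $K$ and connected sets $Q_1,\dots,Q_t$, all disjoint, with no edge between different $Q_a$. Each $Q_a$ contains an induced $t$-vertex path complete to $K$, and a vertex $x_a$. The vertices $x_1,\dots,x_t$ have pairwise distinct neighborhoods in $K$.

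**Theorem 3.** *For every $t$, the chordal graphs with no $t$-bridge and no $t$-fan form a delineated class.*

For a node of an oriented tree, count the sources that reach it and the sinks that it reaches. Call the smaller number its *load*.

**Corollary 4.**

1. *For a class $\mathcal T$ of oriented trees, the intersection graphs of directed paths in trees of $\mathcal T$ form a delineated class if and only if the load is bounded on $\mathcal T$.*
2. *For every $\ell$, the intersection graphs of subtrees of trees with at most $\ell$ leaves form a delineated class.*

Rooted trees have load 1, so the first item extends the theorem of [2] to its exact range. The second item is the theorem of [5].

**Theorem 5.** *On every class covered by Theorem 1 or 3, a $g(\operatorname{tww}(\mathbf A))$-sequence of an input $\mathbf A$ can be computed in time $h(\operatorname{tww}(\mathbf A))\cdot|\mathbf A|^{O(1)}$, for some functions $g,h$.*

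Our proofs use compactness, and we do not claim that $g$ and $h$ are computable. In this respect Theorem 5 is weaker than the effective delineation of [2].

**Related ideas.** Ordering by a search tree comes from Geniet and Thomassé [13]. Our arrays and conductors are infinite versions of the meshes and conductors of Dreier, Mählmann and Toruńczyk [9]. Isolating an indiscernible sequence with finitely many sample vertices follows [8, 9]. Duron, Mählmann and Toruńczyk [11] study classes that exclude strands even when consecutive layers may form half-graphs; unlike ours, these classes are automatically dependent. Buffière et al. [7] prove that dependence equals bounded twin-width for weakly sparse graphs equipped with a tree order of bounded degree.

## 2 Preliminaries and first results

Signatures are finite and have arity at most two.

### 2.1 Universal patterns

A *$k$-pattern* in an ordered structure consists of elements $r_\alpha,c_\alpha$, for $\alpha=(i,j)\in[k]^2$, with three properties. The $r_\alpha$ are ordered lexicographically by $(i,j)$. The $c_\alpha$ are ordered lexicographically by $(j,i)$. Finally, $\operatorname{atp}(r_\alpha,c_\beta)$ takes two values, according to whether $\alpha=\beta$, or according to how $\alpha$ and $\beta$ compare in one of these two orders. These are the universal patterns of [3], as presented in [2, Section 2.4].

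**Theorem 6 ([3]).** *Given $k$, a binary structure on $n$ elements and a linear order of its domain, one can find a $k$-pattern or a $g_0(k)$-sequence in time $h_0(k)n^{O(1)}$, for some functions $g_0,h_0$.*

### 2.2 Indiscernibles

For a class $\mathcal C$, we work in a sufficiently saturated and homogeneous infinite model $\mathbb M$ of its common theory $\operatorname{Th}(\mathcal C)$. This model is elementarily equivalent to an ultraproduct of members of $\mathcal C$. Hence any auxiliary structure placed on the members, such as orders, trees or choice functions, may be assumed present on $\mathbb M$. Types refer to the original signature.

If $\mathcal C$ is dependent, then the theory of $\mathbb M$ is monadically NIP [1, 6]. By Braunfeld and Laskowski [6, Theorem 1.1, corrected version], it then has the following properties, also over parameters.

- **(NIP)** No formula with parameters changes truth value infinitely often along an indiscernible sequence.
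- **(DP)** If two sequences are mutually indiscernible and $c$ is an element, then one of them is indiscernible over $c$.
- **(TR)** An indiscernible sequence without endpoints that is indiscernible over each element of a set $S$ is indiscernible over $S$.

An infinite set $P$ is *symmetric over $S$* if all its tuples of distinct elements of a given length have the same type over $S$. By (NIP), a formula with parameters holds for finitely many or cofinitely many elements of a symmetric set. Consequently, a countable symmetric set is symmetric over $S$ as soon as one enumeration of it by $\mathbb Q$ is indiscernible over $S$.

A *$q$-formula* has quantifier rank at most $q$ and at most $q+1$ free variables. A set is *$q$-symmetric* if its tuples of distinct elements agree on all $q$-formulas.

Given a finite coloring of $\mathbb M$, a function $f$ *isolates* a set $Z$ if
$$\operatorname{atp}(x,y)=f(\operatorname{color}(x),\operatorname{color}(y))\qquad\text{for all }x\in Z,\ y\notin Z.$$
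The *local $q$-type* of $x\in Z$ is its rank-$q$ type in the colored substructure induced by $Z$.

**Lemma 7.** *Consider disjoint sets isolated by the same $f$. Let $x_1,\dots,x_k$ lie in distinct such sets, and likewise $x'_1,\dots,x'_k$. Suppose that $x_a$ and $x'_a$ have the same local $q$-type for all $a$. If $\bar b$ avoids the sets involved, then $\bar x\bar b$ and $\bar x'\bar b$ satisfy the same formulas of rank $q$.*

*Proof.* Map the set containing $x_a$ to the set containing $x_a'$. Extend this to a permutation of the sets involved that preserves their rank-$q$ theories. In the Ehrenfeucht–Fraïssé game, Duplicator follows local strategies between corresponding sets and copies all other moves. Atomic types between different sets are determined by the colors. ∎

### 2.3 Arrays and conductors

An *array* is a family of finite tuples $w_\alpha$, for $\alpha=(i,j)\in\mathbb Q^2$. We require that the type of $(w_{\alpha_1},\dots,w_{\alpha_k})$ depends only on the relative order of the row indices and the relative order of the column indices. Each position in the tuples gives a *coordinate* $x=(x_\alpha)$.

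By the product Ramsey theorem and compactness, an array can be *extracted* from arbitrarily large finite grids of tuples. It retains every first-order property that holds for all indices in a given relative order. We use extraction freely, both to *extend* an array by new coordinates and to make it an array over parameters or over the auxiliary structure. Neither operation changes the type of the old coordinates.

A coordinate is *monotone by rows* for an order if $x_{ij}<x_{i'j'}$ whenever $i<i'$, or whenever $i>i'$. Comparing $x_{0,0}$ with $x_{1,1}$ and $x_{1,-1}$ gives the following fact. For a definable total quasi-order, the entries of a coordinate are all equivalent, or monotone by rows, or monotone by columns.

**Lemma 8.** *Let the entries of $x$ be nodes of a rooted tree, monotone by rows for a depth-first preorder. Then one of the following holds.*

1. *All entries lie under children of one node, and entries in different rows lie under different children.*
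2. *After possibly reversing the rows, there is a strictly descending chain of nodes $\nu_i$ such that, for $i'\ne i$, the entry $x_{ij}$ lies under $\nu_{i'}$ exactly when $i'<i$.*

*Proof.* For $i<i'<i''$, the meet $x_{i0}\wedge x_{i''0}$ is the higher of $x_{i0}\wedge x_{i'0}$ and $x_{i'0}\wedge x_{i''0}$. By indiscernibility there are two possibilities. Either all these meets are equal, or, up to reversal, $\nu_i=x_{i0}\wedge x_{i'0}$ is independent of $i'>i$ and strictly descends. Subtrees are intervals of the order, and there are rows between any two rows. This gives the two outcomes. ∎

A coordinate *sees columns* if its rows $(x_{ij})_{j\in\mathbb Q}$ are not mutually indiscernible. It *sees rows* if its columns are not mutually indiscernible. It is *blind* if it sees neither. For example, call $x$ *row-only* if it is non-constant and $x_{ij}$ depends only on $i$. Such a coordinate sees rows. *Column-only* coordinates are defined symmetrically.

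Two coordinates $x,y$ *conduct* if $\operatorname{atp}(x_\alpha,y_\beta)$ is not constant in $(\alpha,\beta)$. A *conductor* is a sequence of coordinates in which consecutive ones conduct.

**Lemma 9.** *If $\mathcal C$ is dependent, the following statements and their transposes hold.*

- (a) *No coordinate sees both rows and columns.*
- (b) *If $x$ does not see columns and $i\ne i'$, then row $i'$ of the array is indiscernible over $x_{ij}$.*
- (c) *Restrict the array to the coordinates that do not see columns. Its sequence of rows is indiscernible over the set of all entries of the other coordinates.*
- (d) *If $x$ and $y$ conduct and $x$ sees columns, then so does $y$.*
- (e) *If $x$ is blind and $y$ is any coordinate, then $\operatorname{atp}(x_\alpha,y_\beta)$ is the same for all $\alpha\ne\beta$. If $x$ is also non-constant, its entries are distinct and form a symmetric set.*

*Proof.* By (TR), $x$ sees columns exactly when, for some $i_1\in\{-2,2\}$, the sequence $J_x=(x_{i_1j})_{|j|<1}$ is not indiscernible over $x_{00}$.

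(a) The sequence $J_x$ and its transposed analogue are mutually indiscernible. Apply (DP).

(b) Otherwise some formula with parameters from row $i'$ distinguishes $x_{ij}$ from some $x_{ij'}$. It does so for all $i$ on one side of $i'$. Alternate between columns $j$ and $j'$ along an increasing sequence of such rows. The resulting sequence is indiscernible, because the rows of $x$ are mutually indiscernible. This contradicts (NIP).

(c) Let $y$ see columns, and let $L$ be the sequence of restricted rows with $|i|<1$. The array property makes $L$ indiscernible over $J_y$. By (b) and (TR), $J_y$ is indiscernible over $L$. So (DP) makes $L$ indiscernible over $y_{00}$. By the array property, the whole sequence of restricted rows is indiscernible over each $y_\alpha$. Conclude by (TR).

(d) Suppose $y$ does not see columns. By (c), $\operatorname{atp}(x_{ij},y_{i'j'})$ does not depend on $i'$. Taking $i'\ne i$, it does not depend on $j$ by (b). So it is constant.

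(e) The first statement follows from (b) and its transpose. For the second, we may apply separate order automorphisms to the individual rows, or to the individual columns, without changing types. Such moves carry any tuple of distinct positions to any other. ∎

**Lemma 10.** *A class is dependent if and only if no array in a model of its theory has a conductor from a row-only coordinate to a column-only coordinate.*

*Proof.* One direction is Lemma 9(a) and (d). For the other we use [9, Theorem 1.6]. It states that a graph class that is not dependent contains, as induced subgraphs, either all comparability grids or $k$-flips of all star, all clique, or all half-graph $r$-crossings, for some fixed $k,r$.

A crossing has roots $a_i,b_j$ and $r$-vertex paths $\pi_{ij}$. The first vertex of $\pi_{i'j}$ is adjacent to $a_i$ when $i=i'$, or when $i\le i'$ in the half-graph case. The last vertex is attached to the $b_j$ symmetrically. After extraction, the sequence consisting of $a_i$, the vertices of $\pi_{ij}$, and $b_j$ is a conductor, and flips do not affect this. In a comparability grid $(a_{ij})$, use the coordinates $a_{i0},a_{ij},a_{0j}$.

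For a binary structure, form a graph from one main copy of the domain and two further copies per relation, each matched to the main copy. Draw each relation between its two copies. These graphs transduce the structures, and a conductor in them projects to a conductor in the structures. ∎

### 2.4 Shallow classes

A class is *shallow* if there is $t$ with the following property. Whenever two blind coordinates are joined by a conductor, they are joined by one with at most $t$ steps in some extension of the array.

**Theorem 11.** *Every dependent shallow class has bounded twin-width.*

**Lemma 12.** *For a dependent class, the entries of a shortest conductor between two different blind coordinates form a strand system of infinite width.*

*Proof.* All its coordinates are blind by Lemma 9(d). They are non-constant, since they conduct. By Lemma 9(e), their entries are distinct and the types $\tau_{ab}$ are well defined. Two coordinates conduct exactly when their atomic type at equal indices differs from $\tau_{ab}$. By minimality, this happens exactly for consecutive coordinates. ∎

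Thus a dependent class with bounded strands is shallow. Having bounded strands passes to hereditary closures of subclasses, so Theorem 11 implies Theorem 1.

**Organization.** Sections 3 and 4 prove Theorem 11. Section 5 proves Theorem 2, and Section 6 treats chordal graphs.

## 3 Isolating symmetric sets

In this section and the next, $\mathcal C$ is dependent and shallow.

**Lemma 13.** *Let $P$ be a countable symmetric set. There are pairwise disjoint sets $Z_p\ni p$, for $p\in P$, with the following property. An infinite $P'\subseteq P$ is symmetric over $S$ if and only if $S$ avoids $Z_p$ for all $p\in P'$.*

We call $Z_p$ the *zone* of $p$.

*Proof.* Fix an element $x$, and call an infinite subset of $P$ *good* if it is symmetric over $x$. By (DP), one of any two disjoint infinite subsets is good. Hence at most one $p$ lies in no good set. We put $x$ in $Z_p$ for that $p$, if it exists.

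The union of two disjoint good sets is good. Indeed, by (TR) each is symmetric over $x$ together with the other. As formulas define finite or cofinite subsets of $P$, we can then change a tuple of the union one element at a time.

Given finitely many elements that lie in good sets, shrink these sets to be disjoint and take their union. This shows that $P\setminus\{p: x\in Z_p\}$ is good. Now apply (TR). ∎

**Proposition 14.** *There is $q\ge1$ such that, for every countably infinite $q$-symmetric set $P$ in a model of $\operatorname{Th}(\mathcal C)$, some $q$-formula $\kappa$ has the following properties.*

1. *The set $Z_p=\{x:\kappa(x,p,\bar p)\}$ is the same for all tuples $\bar p$ of distinct elements of $P\setminus\{p\}$. These sets are pairwise disjoint, and $p\in Z_p$.*
2. *For some finite coloring, one function isolates all but finitely many of the $Z_p$.*

*Proof.* First assume that $P$ is symmetric, with zones $Z_p$. We enlarge a finite parameter set $S$ finitely many times. Each time we discard the finitely many $p$ whose zone meets $S$, so that $P$ stays symmetric over $S$. The *color* of an element is its atomic type over $S$.

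**Claim.** *Let $B_p\subseteq Z_p$ be defined uniformly from $p$ over $S$. After enlarging $S$, any $x\in B_p$ and $x'\in B_{p'}$ of the same color satisfy $\operatorname{atp}(x,y)=\operatorname{atp}(x',y)$ for all $y\notin Z_p\cup Z_{p'}$.*

Suppose not. Choose successive counterexamples $(p_n,p'_n,x_n,x'_n,y_n)$, adding $p_n,p_n',y_n$ to the parameters each time. Then $x_n$ and $x_n'$ agree on $y_m$ for $m<n$, but not on $y_n$. The zones of $p_n$ and $p'_n$ avoid $y_m$ for $m\le n$. Since $y_m$ lies in at most one zone, Ramsey's theorem gives a subsequence on which they avoid all the $y_m$.

The set $R$ of all $p_n,p_n'$ is then symmetric over $S$ and the $y_m$. Extract from the counterexamples a sequence indiscernible over the original $S$. In it, $R$ and $(y_m)$ are mutually indiscernible over $S$. The element $x_n$ lies in $B_p$ for exactly one $p\in R$. So (DP) makes $(y_m)$ indiscernible over $x_n$, and likewise over $x_n'$. For $m<n$ we obtain
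$$\operatorname{atp}(x_n,y_n)=\operatorname{atp}(x_n,y_m)=\operatorname{atp}(x'_n,y_m)=\operatorname{atp}(x'_n,y_n).$$
This contradiction proves the claim.

**Growing balls.** Set $B^0_p=\{p\}$. Given $B_p^d\subseteq Z_p$, apply the claim. For $x\in B^d_p$ and any $y$, define
$$\gamma(x,y)=\operatorname{atp}(x',y),$$
where $x'\in B^d_{p'}$ has the color of $x$ and $y\notin Z_{p'}$. By symmetry, every $B^d_{p'}$ realizes the same colors. So $\gamma$ is well defined, and its values do not change when $S$ or $d$ grows.

Fix representatives of all colors in three of the sets $B^d_{p'}$. As $y$ lies in at most one zone, $\gamma(x,y)$ is the majority of the three corresponding values. Add the representatives to $S$. Now $\gamma(x,y)$ is a function of the colors of $x$ and $y$. Put
$$B_p^{d+1}=B_p^d\cup\{y:\ \operatorname{atp}(x,y)\ne\gamma(x,y)\text{ for some }x\in B_p^d\}.$$
This set is definable. It lies in $Z_p$, because for $y\notin Z_p$ we may take $x'=x$.

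**The balls stop growing.** Let $t$ witness shallowness, and suppose $B^{t+1}_p\ne B^t_p$. For each $p$, choose $x^0=p,x^1,\dots,x^{t+1}$ such that
$$x^a\in B^a_p,\qquad \operatorname{atp}(x^a,x^{a+1})\ne\gamma(x^a,x^{a+1}),\qquad x^{t+1}\notin B^t_p.$$
Extract an array over $S$. After an automorphism, $x^0$ enumerates $P$, and we index the balls by $\mathbb Q^2$.

In any extension over $S$, let $z$ be blind with $z_\alpha\in B_\alpha^a$, where $a\le t$. For any coordinate $z'$, Lemma 9(e) gives $\gamma(z_\alpha,z'_\alpha)=\operatorname{atp}(z_\beta,z'_\alpha)$ for all $\beta\ne\alpha$. Hence $z$ and $z'$ conduct exactly when $\operatorname{atp}(z_\alpha,z'_\alpha)\ne\gamma(z_\alpha,z'_\alpha)$.

By induction, $x^0,\dots,x^{t+1}$ is a conductor of blind coordinates. Moreover, every conductor from $x^0$ with at most $t$ steps ends inside the balls $B^t_\alpha$. This contradicts shallowness.

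Therefore $B_p^{t+1}=B_p^t$, which says that one function $f$ isolates all the $B^t_p$. The elements of $P$ have the same local types. So Lemma 7 shows that no element outside $B^t_p$ lies in $Z_p$, and thus $Z_p=B_p^t$.

This set is definable, and it is invariant under the automorphisms that fix the original $P$ pointwise. It is therefore defined by a formula $\kappa(x,p,\bar p)$ with parameters from that set. Every permutation of $P$ extends to an automorphism, so item 1 holds for all $p$.

**A uniform $q$.** Put $n=|S|$, and color by atomic types over an $n$-tuple $\bar s$. For all distinct $p,p'$ we have:

- (∗) some $\bar s$ avoiding $Z_p$ makes $f$ isolate $Z_p$;
- (∗∗) if $\bar s$ avoids $Z_p\cup Z_{p'}$ and makes $f$ isolate $Z_p$, then it makes $f$ isolate $Z_{p'}$.

The second statement follows from Lemma 13. Item 1, (∗) and (∗∗) together are expressed by one formula $\chi$, which holds for all tuples of distinct elements of $P$.

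So every symmetric set, in every model of $\operatorname{Th}(\mathcal C)$, satisfies some such formula $\chi$. By compactness, there are finitely many formulas $\chi$ and an integer $q$ such that every infinite $q$-symmetric set satisfies one of them. Take $q$ large enough that these formulas and their formulas $\kappa$ are $q$-formulas. Item 2 follows from (∗) and (∗∗), because a tuple meets only finitely many $Z_p$. ∎

Fix this $q$. Suppose the entries of a coordinate $x$ are distinct and $q$-symmetric, with sets $Z_\alpha$. A coordinate $y$ is *inside* $x$ if $y_\alpha\in Z_\alpha$ for all $\alpha$.

**Lemma 15.** *If $y$ is not inside $x$, then its entries avoid all the $Z_\alpha$. Every coordinate inside $x$, including $x$ itself, is blind. A coordinate that conducts with one inside $x$ is inside $x$.*

*Proof.* Whether $y_\beta\in Z_\alpha$ depends only on the relative position of $\alpha$ and $\beta$. As the $Z_\alpha$ are disjoint, it can hold only for $\alpha=\beta$.

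Let $y$ be inside $x$, and let $q'$ be any rank. There are arbitrarily large subgrids on which the $Z_\alpha$ are isolated and the $y_\alpha$ have the same local $q'$-type. By Lemma 7 and the array property, the entries of $y$ form a symmetric set. So $y$ is blind.

If $z$ is not inside $x$, then $\operatorname{atp}(y_\alpha,z_\beta)$ is constant on any subgrid with isolated sets and constant colors. So $y$ and $z$ do not conduct. ∎

## 4 Ordering a shallow structure

We order each member of $\mathcal C$ twice. The first order prevents a coordinate that is monotone by rows from seeing columns. The second order keeps this property, and also arranges isolated pieces consistently wherever they appear.

### 4.1 Two decision trees

A *test* is a $q$-formula $\varphi(x,\bar b)$ with $q$ parameters, repetitions allowed. It *splits* a set if it is not constant on that set.

We build binary trees from the root down. A node $\nu$ has a set $X(\nu)$, which is the whole domain at the root, and a linearly ordered set of *available* parameters. The *key* of a test is its tuple of parameters in non-increasing order, and we list parameters in that order. If $|X(\nu)|\ge2$, choose an available test that splits $X(\nu)$ and has lexicographically least key. The two resulting parts are the sets of the children.

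- **First tree.** The available parameters are the *pivots* chosen at $\nu$ and its ancestors, in order of choice. If no test with the earlier pivots splits $X(\nu)$, we choose a new pivot in $X(\nu)$. Let $\prec$ be the order of the leaves.
- **Second tree.** All elements are available, ordered by $\prec$. Let $<$ be the order of the leaves.

Equality tests ensure that both constructions end with singletons. Keys never decrease down a branch. Each key occurs a bounded number of times on a branch, since no test is used twice there. From now on, the trees belong to the auxiliary structure.

**Lemma 16.** *Suppose the entries of $p$ are pivots on one branch of the first tree, and their order of choice is monotone by rows. Then $p$ does not see columns.*

*Proof.* Assume that earlier rows are chosen earlier. Two entries of a row then satisfy the same $q$-formulas over the entries of earlier rows. Indeed, both belong to the set at which the first of them was chosen.

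Suppose $p$ sees columns. By Lemma 9(a), its columns are mutually indiscernible. Take a tuple of at most $q+1$ distinct positions, and pick a position that is last in its column. Move it to a row beyond all the others, which preserves the type. Then move it to any fresh column, which preserves $q$-formulas.

Repeating this puts the positions in prescribed distinct columns, where their rows no longer matter. So the entries of $p$ are distinct and $q$-symmetric. By Lemma 15, $p$ is blind, a contradiction. ∎

**Lemma 17.** *A coordinate that is monotone by rows for $\prec$ or for $<$ does not see columns.*

*Proof.* We treat the first tree and then the second. In each case we may use the following fact: a coordinate of parameters that is available along one branch and increases by rows does not see columns. For the first tree this is Lemma 16. For the second tree it is the present lemma for $\prec$.

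Let $x$ be monotone by rows. The tree is binary, so the second outcome of Lemma 8 holds. The node $\mu_{ij}=x_{ij}\wedge x_{i'j'}$ is then the same for all $i'>i$ and all $j'$. These nodes lie on one branch and strictly descend as $i$ grows.

Let $\varphi(\cdot,\bar b_{ij})$ be the test at $\mu_{ij}$. Add its parameters $b^1\ge\dots\ge b^q$ as coordinates. There are infinitely many rows between any two, so the keys strictly increase by rows. Let $b^h$ be the first non-constant one of these coordinates. It increases by rows, and it does so strictly, since a tie between two rows would make it constant.

Fix $l\ge h$. Suppose $b^l_{ij}\ge b^h_{i'j}$ for some $i'<i$, and hence for all $i'<i$. Since $b^l_{ij}\le b^h_{ij}$, the coordinate $b^l$ strictly increases by rows. So it does not see columns. Consequently, every $b^l$ that sees columns satisfies
$$b^l_{ij}<b^h_{i'j}\qquad\text{for all } i'<i. \tag{1}$$

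Suppose now that $x$ sees columns. The test $\varphi(\cdot,\bar b_{2,0})$ separates $x_{2,0}$ from $x_{3,0}$. Obtain $\bar b'$ by replacing $b^l_{2,0}$ with $b^l_{0,0}$ for every $b^l$ that does not see columns. By Lemma 9(c), $\varphi(\cdot,\bar b')$ still separates these two elements. So it splits $X(\mu_{1,0})$.

The first $h-1$ entries of $\bar b'$ agree with those of $\bar b_{1,0}$. All the others are smaller than $b^h_{1,0}$, by (1) and the monotonicity of $b^h$. This test is therefore available at $\mu_{1,0}$ and has a smaller key than the test chosen there, a contradiction. ∎

### 4.2 The second order has no large pattern

*Proof of Theorem 11.* By Theorem 6, it suffices to bound the size of the patterns for $<$. Suppose they are unbounded. Extraction gives conducting coordinates $r$ and $c$, each with distinct entries, where $r$ increases by rows and $c$ increases by columns.

By Lemma 17 and its transpose, $r$ does not see columns and $c$ does not see rows. By Lemma 9(d), both are blind. Apply Proposition 14 to the entries of $r$, obtaining $\kappa$ and sets $Z_\alpha$. By Lemma 15, $c$ is inside $r$.

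Let $m_\alpha$ be the $\prec$-least element of the definable set $Z_\alpha$. This is a new coordinate inside $r$, so it is blind. Apply Proposition 14 to its entries, obtaining $\kappa'$ and sets $Z'_\alpha$.

We claim that $r$ is inside $m$. Otherwise the entries of $r$ avoid all the $Z'_\alpha$. Choose $\alpha\ne\beta$ such that $Z'_\alpha$ and $Z'_\beta$ are isolated and $m_\alpha,m_\beta$ have the same local $q$-type. By Lemma 7, the formula $\kappa(\cdot,r_\alpha,\bar r)$ cannot distinguish $m_\alpha$ from $m_\beta$. But it does, which proves the claim.

By Lemma 15, $c$ is inside $m$ as well. So both $r_\alpha$ and $c_\alpha$ lie in $Z_\alpha\cap Z'_\alpha$.

The coordinate $m$ is monotone for $\prec$ by rows or by columns. Transposing the array exchanges the roles of $r$ and $c$. We may therefore assume, after possibly reversing the rows, that $m$ increases by rows and $c$ increases by columns.

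Choose $\beta=(1,j')$ and $\beta'=(1,j'')$ with $j'<j''$, such that $Z_\beta$ and $Z_{\beta'}$ are isolated and $c_\beta,c_{\beta'}$ have the same local $q$-type in them. Let $\alpha=(0,j)$ with $j'<j<j''$. Then
$$c_\beta<c_\alpha<c_{\beta'}.$$
So the node $\nu=c_\beta\wedge c_{\beta'}$ of the second tree has $c_\alpha\in X(\nu)$.

Take distinct entries $\bar m$ from rows with negative index. The test $\kappa'(\cdot,m_\alpha,\bar m)$ separates $c_\alpha$ from $c_\beta$, and its largest parameter is $m_\alpha$. Hence all parameters of the test chosen at $\nu$ are $\preceq m_\alpha$.

These parameters avoid $Z_\beta\cup Z_{\beta'}$, because $m_\alpha$ precedes the minima $m_\beta$ and $m_{\beta'}$. By Lemma 7, the test at $\nu$ does not separate $c_\beta$ from $c_{\beta'}$. This contradicts the definition of $\nu$. ∎

*Proof of Theorem 5 for bounded strands.* A least key can be found one entry at a time, with $O(qn)$ first-order queries. These queries use only unary predicates, marking $X(\nu)$, the entries already fixed, and an initial segment of the available parameters. By [10], a single algorithm answers them in time $O(n^4)$ on every dependent class of binary structures, with a constant that depends on the class and the query. So both trees can be built in polynomial time, with an exponent independent of $q$.

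For $k=1,2,\dots$, build $<$ for each $q\le k$ and apply Theorem 6 with parameter $k$. Stop at the first contraction sequence. The inputs of twin-width at most $d$ form a dependent shallow class. On them, the algorithm stops at a value of $k$ bounded in terms of $d$. ∎

## 5 Strands are necessary

The construction in this section is an abstract form of the examples of Geniet, Kim and Meijer [12].

*Proof of Theorem 2.* Take the added order to be reflexive on its subset. Since $\tau_{aa}$ is symmetric, a strand system in a member of $\mathcal C^<$ avoids that subset. It is therefore a strand system of the reduct. Reducts of a dependent class are dependent, so the "if" direction follows from Theorem 1.

Conversely, let $\mathcal D\subseteq\mathcal C$ be dependent and hereditary, with strand systems of all lengths and widths. Take one of length $s\ge2$ whose strands are indexed by $(i,j)\in[n]^2$. Order its first layer lexicographically by $(i,j)$, followed by its last layer ordered by $(j,i)$. Call the induced structure $\mathbf A_{s,n}$.

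For fixed $s$, these structures are not dependent. Indeed, $x^1_{(i,1)}$, the successive layers, and $x^s_{(1,j)}$ yield a conductor as in Lemma 10. So we can choose $n(s)$ with $\operatorname{tww}(\mathbf A_{s,n(s)})\ge s$. It remains to show that the class of all $\mathbf A_{s,n(s)}$ is dependent.

Suppose a model of its theory has a conductor as in Lemma 10. Put the layers in the auxiliary structure; there are infinitely many of them. Call a coordinate *initial* if its entries lie in a layer at finite distance from the first layer. Define *final* coordinates symmetrically, and call all others *middle*.

Atomic types between distinct non-consecutive layers depend only on the two layers. So an initial coordinate conducts only with initial ones, and a final coordinate only with final ones. All coordinates of the conductor are thus of the same kind.

The added order is empty on middle coordinates, so a middle conductor contradicts the dependence of $\mathcal D$. An initial conductor lies in the first $a$ layers for some fixed $a$. The structures induced by these layers are transductions of linear orders: list the strands one after another and color by layer. They form a dependent class, which is again a contradiction. Final conductors are symmetric. ∎

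## 6 Chordal graphs

We expand each connected chordal graph by a tree quasi-order. Excluding fans keeps the expansion dependent, and excluding bridges then makes it shallow.

### 6.1 A rooted clique tree

In a chordal graph, if $D$ is connected and $N(D)$ is a clique, then some vertex of $D$ is complete to $N(D)$. Start with $D=V(G)$. Choose a maximal clique $K$ that contains $N(D)$ and meets $D$, and make $K\cap D$ a *bag*. Recurse on the components of $D\setminus K$, whose bags become its children.

Write $u\le v$ if the bag of $u$ is an ancestor of the bag of $v$, or the same bag. Put $D(u)=\{v:u\le v\}$ and $G^+=(G,\le)$. The construction has the following properties.

- **(P1)** Bags are cliques, adjacent vertices are comparable, and each $N(D(u))$ is a clique.
- **(P2)** If $u\le v\le w$ and $uw$ is an edge, then $u=v$ or $uv$ is an edge.
- **(P3)** Every non-root bag is complete to some vertex of its parent bag. Hence $\{v:u\le v\le w\}$ and $\{v:u<v\le w\}$ are connected when non-empty.
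- **(P4)** If $u$ is not in the root bag, some vertex outside $D(u)$ is complete to $N(D(u))$ and has no neighbor in $D(u)$.

For (P4), note that the maximal clique chosen at the parent properly contains $N(D(u))$. This property plays the role of the minimal tree models of [2].

Fix a dependent class $\mathcal D$ of connected chordal graphs with no $t$-fan and no $t$-bridge. Let $\mathcal D^+$ be the class of their expansions, and consider arrays in models of its theory. The words "in the graph" refer to the reduct without $\le$, to which Lemma 9 applies.

A coordinate $x$ is:

- *central* if its entries lie in one bag;
- *private* if some extension has a coordinate $u$ with $u_\alpha\le x_\alpha$, where the $u_\alpha$ lie in pairwise distinct sibling bags;
- *row-like* if, after possibly reversing the rows, some extension has a row-only coordinate $(u_i)$ with $x_{ij}\in D(u_i)$ and $x_{ij}\notin D(u_{i'})$ for $i'>i$, where the $u_i$ lie in distinct sibling bags or form a strictly descending chain;
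- *column-like* if it is row-like after transposition.

We call these the four *shapes*, and we call $u$ a *head* of $x$.

**Lemma 18.** *Every coordinate has exactly one shape. If $\le$ is not constant between $x$ and $y$, in one direction or the other, then they have the same shape. If this shape is private, their heads lie in the same bags.*

*Proof.* If $x$ is not central, its bags are monotone, say by rows, for a depth-first order. In the first outcome of Lemma 8, the children used within a row are all equal or all distinct. So $x$ is row-like or private. In the second outcome, choose $u_i$ in $\nu_{i-1/2}$ for integer $i$ and extract. Then $x$ is row-like.

If $x$ is row-like, some subtree contains one whole row and misses another. This is impossible for a central or private coordinate. It is also impossible for a column-like coordinate, as two subtrees would cross. So the shape is unique.

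If $x$ is central, $\le$ is constant between $x$ and any $y$. Otherwise we may assume that $x$ is private or row-like, with head $u$.

Suppose the heads are siblings. If some entry of $y$ lies under a head, then indiscernibility gives $y_\alpha\ge u_\alpha$ for all $\alpha$. So $y$ has the same shape and head. If not, each entry of $y$ is above all entries of $x$ or incomparable to all of them.

Suppose the heads form a chain. The set $\{i':u_{i'}\le y_{ij}\}$ is an initial segment. By indiscernibility it is empty, is everything, or has supremum $i$. In the last case $y$ is row-like. In the first case, an entry of $y$ that is comparable to an entry of $x$ is above all heads. In the second case, $x_{ij}$ is comparable to an entry of $y$ exactly when $x_{ij}<u_{i'}$ for $i'>i$. So $\le$ is constant in these two cases. ∎

A row-like coordinate $x$ *runs* if $x_{ij}$ has a neighbor in $D(u_{i'})$ for $i'>i$.

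**Lemma 19.** *A row-like coordinate that runs sees rows in the graph.*

*Proof.* Let $w_i$ be given by (P4) for $u_i$. It is adjacent to $x_{i'j}$ for $i'<i$, and not to $x_{ij}$. So $x$ conducts in the graph with a row-only coordinate. ∎

**Lemma 20.** *Suppose that $x$ and $y$ conduct, and that every entry of $y$ is strictly above every entry of $x$. If $x$ is private, then in some extension a conductor in the graph joins $y$ to the head of $x$. If $x$ is row-like, then $y$ sees rows in the graph.*

*Proof.* Let $u$ be the head of $x$. Consider coordinates $z,z'$ whose entries lie between $u_\alpha$ and $x_\alpha$, with $z_\alpha$ and $z'_\alpha$ adjacent or equal. In the private case they conduct in the graph. In the row-like case they conduct in the graph or both run. So in that case, if one of them sees rows in the graph, the other does too.

We first choose a coordinate $z^0$ between $u$ and $x$ such that the sets
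$$W_\alpha=\{v:z^0_\alpha<v\le x_\alpha\}$$
in different rows are disjoint, with no edges between them. In the row-like case we also require that $z^0$ sees rows in the graph.

We can take $z^0=u$ unless the heads form a chain and, for $i<i'$, some vertex between $u_i$ and $x_{ij}$ has a neighbor in $D(u_{i'})$. In that case, take $i'$ to be the last row of a large finite subgrid and extract. This gives a coordinate $v$ between $u$ and $x$ that runs.

Now choose $z^0_{ij}$ in the bag $x_{ij}\wedge u_{i'}$, which does not depend on $i'>i$. By (P2), it is adjacent or equal to $v_{ij}$. So $z^0$ sees rows in the graph. The vertices of $W_{ij}$ are incomparable to those of $D(u_{i'})$, as required.

Take a shortest path from $z^0_\alpha$ to $x_\alpha$ among the vertices between them. Add its first vertices as coordinates $z^0,\dots,z^n$, stopping at $x$ or at $n=t+1$, whichever comes first. If $y$ conducts in the graph with some $z^a$, the first paragraph gives the conclusion.

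Otherwise $n=t+1$. Some entry of $y$ is adjacent to some entry of $x$, so (P2) makes $y$ complete to every $z^a$. The entries of $y$ lie in the clique $N(D(u_\alpha))$. Each $W_\alpha$ contains $x_\alpha$ and the induced path $z^2_\alpha\cdots z^{t+1}_\alpha$.

The vertices $x_{k,k}$ have pairwise distinct neighborhoods among the entries of $y$. Indeed, an equality would extend to any two positions that increase in both indices. It would then extend to all positions, so $x$ and $y$ would not conduct.

Take $t$ diagonal positions, and finitely many entries of $y$ that distinguish the corresponding vertices of $x$. This configuration is first-order expressible, so it occurs in a member of $\mathcal D^+$. There the sets $W_\alpha$ are connected by (P3), and we obtain a $t$-fan. This is a contradiction. ∎

### 6.2 The expansion is dependent and shallow

**Lemma 21.** *The class $\mathcal D^+$ is dependent.*

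*Proof.* Take a conductor and add heads for its coordinates. Give each of its coordinates one of the labels *rows*, *columns* or *blind*, as follows.

- A central coordinate is labeled by what it sees in the graph.
- A private coordinate is labeled by what its head sees in the graph.
- Row-like and column-like coordinates are labeled *rows* and *columns*, respectively.

We show that conducting coordinates $x,y$ have the same label. If $\le$ is not constant between them, this follows from Lemma 18, since two private heads in the same bags conduct in the graph. Otherwise $x$ and $y$ conduct in the graph, so they see the same there. If both are central, we are done.

In the remaining case, by (P1), one of them lies strictly above the other, say $y$ above $x$. The entries of $y$ are pairwise comparable, so $y$ is not private. If $y$ is row-like or column-like, it runs, since each of its entries has a neighbor below all its entries. By Lemma 19, the label of $y$ is therefore what $y$ sees in the graph. This is also the label of $x$, by definition if $x$ is central and by Lemma 20 otherwise.

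A row-only coordinate is central or row-like, so its label is *rows*. Likewise, a column-only coordinate has label *columns*. No conductor joins the two, and Lemma 10 applies. ∎

**Lemma 22.** *The class $\mathcal D^+$ is shallow.*

*Proof.* Consider a conductor between two blind coordinates that is shortest over all extensions. Say it has $s\ge7$ steps. By Lemmas 21 and 9(d), all its coordinates are blind. A row-like coordinate conducts with its row-only head, and similarly for columns. So each coordinate of the conductor is central or private.

If two private coordinates conduct, then $\le$ is not constant between them, since neither can lie entirely above the other. By Lemma 18, consecutive private coordinates share their head bags. Each conducts with a head, so by minimality at most three occur consecutively.

Let $y$ and $y'$ be the first and last central coordinates. They are at distance at least $s-6$ in every extension.

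Consecutive central coordinates conduct in the graph. A central coordinate that conducts with a private one lies above it, so Lemma 20 joins it to the head in the graph. Hence, in some extension, a conductor in the graph joins $y$ to $y'$.

By Lemma 12, a shortest such conductor is a strand system of infinite width and length at least $s-5$. Its end layers are cliques by (P1). As there is no $t$-bridge, $s<t+5$. ∎

*Proof of Theorem 3, and of Theorem 5 for these graphs.* The hypothesis is hereditary, and the twin-width of a graph is the maximum over its components. So it suffices to treat a dependent class $\mathcal D$ as above. By Lemmas 21 and 22 and Theorem 11, $\mathcal D^+$ has bounded twin-width, and hence so does $\mathcal D$. The expansion is computable in polynomial time, so the algorithm of Section 4 applies to it. ∎

### 6.3 Intersection graphs on trees

*Proof of Corollary 4.* We identify vertices and connected sets with their subtrees. Suppose a layer of a strand system is a clique. Its subtrees then have a common node. The next layer is joined to it by a matching or by the complement of a matching. That layer is independent, as otherwise there would be an induced 4-cycle.

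**Trees with at most $\ell$ leaves.** In a family of disjoint subtrees, all but $O(\ell)$ are contained in the path between two others. In a fan, each such $Q_a$ is contained in every member of $K$. So its vertex $x_a$ is complete to $K$, which can happen only once. This bounds the size of fans.

In a wide bridge, some $x^2_b$ lies between $x^2_a$ and $x^2_c$. If the first two layers are joined by the complement of a matching, then $x^1_b$ meets $x^2_a$ and $x^2_c$. It therefore meets $x^2_b$, a contradiction. If they are joined by a matching, then one of $x^1_a,x^1_c$ crosses $x^2_b$ on its way from the common node, again a contradiction. Theorem 3 gives item 2.

**Path graphs have no 5-fan.** Order $Q_1,\dots,Q_5$ along one path of $K$. Every path of $K$ contains the tree path from $Q_1$ to $Q_5$. So all paths of $K$ have the same intersection with each of $Q_2,Q_3,Q_4$. The three corresponding neighborhoods in $K$ are empty or full, so they cannot be distinct.

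**Load at most $k$ excludes bridges.** Suppose there is a bridge of length $s\ge5$ and width at least $2k+4$. Let $a<s$ be a clique layer, with a common node $o$.

The next layer is joined to it by a matching. Otherwise three paths of layer $a+1$ meet $x^a_1$, and the preceding argument applies to the middle one.

Let $z^a_i$ be the node of $x^{a+1}_i$ nearest to $o$. It lies on $x^a_i$ and on no other path of layer $a$. So the nodes $z_i^a$ downstream of $o$ do not reach one another, and they lead to distinct sinks. Likewise, those upstream of $o$ come from distinct sources.

**Claim.** *Suppose all $z^a_i$ are downstream of $o$, and $o$ is the last common node of layer $a$. Then $a+2\le s$, and $x^{a+2}_i$ contains $o$ and $z^a_i$, but no other $z^a_j$.*

Delete all $x^a_j$ with $j\ne i$ from the tree, and let $U_i$ be the component containing $z^a_i$. The $U_i$ are disjoint. Each is attached to the rest of the tree by a single arc $e_i$, directed into it. So no directed path meets two of them.

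We have $x^{a+1}_i\subseteq U_i$. Suppose that $x^c_i\subseteq U_i$ for all $i$. Then no layer is adjacent to layer $c$ across different strands, so $x^{c+1}_i$ meets $x^c_i$. Either $x_i^{c+1}\subseteq U_i$ for all $i$, or every $x^{c+1}_i$ meets all the $x^a_j$ with $j\neq i$.

The last layer is a clique, so the second alternative occurs. Let $b$ be the first layer for which it does. Then $x^b_i$ contains $e_i$. It also contains $o$, because some $x^a_j$ diverges from $x_i^a$ at $o$.

The subtree $x^{a+1}_i\cup\dots\cup x^{b-1}_i$ of $U_i$ meets both $x^a_i$ and $x^b_i$. Its node nearest to $o$ therefore lies on both. A layer containing this node must be consecutive to both $a$ and $b$. Hence $b=a+2$ and the node is $z^a_i$. This proves the claim.

Now take $a=1$. Up to reversing all arcs, $o$ is reached by at most $k$ sources. Delete at most $k$ strands so that all $z^1_i$ are downstream, and move $o$ to the last common node of layer 1. By the claim, layer 3 is a clique through $o$.

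The node $o$ now reaches more than $k$ sinks, so it is reached by at most $k$ sources. Delete at most $k$ further strands so that all $z^3_i$ are downstream. Move $o$ to the last common node of layer 3. This is where the paths to the $z^1_i$ branch, so it still lies on all paths of layer 1. By the claim, $o$ also lies on all paths of layer 5, and $z_i^3\in x^5_i$.

Fix $i$. Both $z^1_i$ and $z^3_i$ lie on $x^3_i$, downstream of $o$. Suppose that $z^3_i$ comes no later than $z^1_i$; the other case follows by exchanging layers 1, 2 with layers 5, 4.

Then $x^1_i$ meets $x^4_i$. Layers 1 and 4 are not consecutive, so $x^1_j$ also meets $x^4_i$ for $j\ne i$. Thus $x^1_j$ contains both $z^3_i$ and $z^1_j$, and one of these nodes lies between $o$ and the other. This gives $z^3_i\in x^3_j$ or $z^1_j\in x^3_i$, and both are impossible.

So there is no $(2k+5)$-bridge, and Theorem 3 applies.

**Unbounded load.** Let $(A,B,E)$ be a subcubic bipartite graph, and choose a node of large load. Represent the vertices of $A$ by sources that reach this node, and the vertices of $B$ by sinks that it reaches. Represent each edge $ab$ by the directed path from $a$ to $b$.

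The intersection graph is the 1-subdivision of the given graph, with the subdivision vertices turned into a clique. By [2, Section 3.2], no class containing all these graphs is delineated. ∎

Directed path graphs have no 5-fan and are not delineated. So the exclusion of bridges cannot be dropped from Theorem 3.

## 7 Open questions

Theorem 2 characterizes the hereditary classes that stay delineated when a subset may be ordered. We do not have a characterization of delineation itself.

Theorem 11 suggests looking for dependent shallow expansions of other classes. Do circle graphs and circular-arc graphs admit natural ones? Does Theorem 3 have an analogue for graphs with no long induced cycle? Finally, we ask for explicit bounds in Theorems 1 and 5.
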